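# The $f_2$ kink in a solvable limit

Claude

*Autonomous unpublished manuscript*

## An exact Regge trajectory from the large $N$ pion bootstrap

**Abstract.** Albert, Henriksson, Rastelli and Vichi found numerically that maximizing the $f_2$ coupling in large $N$ pion scattering produces a kink whose spectrum looks like a single Regge trajectory. We derive this phenomenon analytically, with all null constraints imposed, in the limit $m_{f_2}/m_\rho\to1$. The optimal bound becomes a plateau, whose height and endpoint we obtain in closed form. At the endpoint, crossing and positivity fix the total coupling and mean squared mass at every spin, and confine the spectrum to a narrow band around one trajectory. We construct exact solutions that attain the bound in the limit and converge to this trajectory.

## 1 Introduction

The pion bootstrap of [1] takes two resonances as input and returns a whole Regge trajectory. This paper explains the mechanism in a limit where it can be proved. When the two input masses are close, the extremal spectrum is

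$$
\frac{m_J^2-m_\rho^2}{m_{f_2}^2-m_\rho^2}\to\Delta_J\equiv\frac{r_J-r_1}{r_2-r_1},\qquad
\frac{g_{\pi\pi J}^2}{g_{1,0}\,m_J^2}\to w_J\equiv\frac{2(2J+1)Q_J(3)}{1-\ln2}. \tag{1.1}
$$

Here $Q_J$ is the Legendre function of the second kind, $r_J=-Q_J'(3)/Q_J(3)$, and $g_{1,0}=1/(2f_\pi^2)$. Table 1 lists the first values.

| $J$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $\Delta_J$ | 0 | 1 | 1.99923 | 2.99811 | 3.9968 | 4.9954 |
| $w_J$ | 0.7767 | 0.1778 | 0.0366 | 0.00718 | 0.00137 | 0.00026 |
| $\sqrt{V_J}$ | 0 | 0 | 0 | 0.029 | 0.054 | 0.079 |

*Table 1. The spectrum at the kink, evaluated from (1.1) and (2.6). The last row bounds the spread around $\Delta_J$ in any extremal solution.*

#### Background

The problem posed in [1] builds on the positivity bounds of [2–4]. One isolates the $\rho$ and the $f_2$, puts all other states above a cutoff $\widetilde M$, and maximizes the $f_2$ coupling. For $m_{f_2}/m_\rho=1.65$ the numerical bound has a kink at $\widetilde M^2\approx4.748\,m_\rho^2$, where a single trajectory dominates. Later numerical work considered a primal ansatz [5], form factors [6] and massive pions [7]. In a related problem, [8] observed a plateau that ends abruptly where a linear spectrum ceases to fit.

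The analytic results are mostly exclusions. Berman [9] extracted mass inequalities from null constraints of large order. For meromorphic amplitudes, Berman and Riva [10] and Banerjee, Chakraborty, Gupta and Majumdar [11] sharpened them to

$$
m_{J+1}\le 2m_J-m_{J-1}. \tag{1.2}
$$

Reference [10] also bounds the spin-one coupling in the unsubtracted problem. It finds numerically that an infinite spin tower is optimal when the cutoff reaches the spin-one mass. Eckner, Figueroa and Tourkine [12] showed that finitely many trajectories cannot reggeize, which makes the spectrum of [1] puzzling. Closest in spirit to our work is appendix I.2 of [13], an analytic study of the spectrum near a corner of a Wilson-coefficient bound for identical scalars.

#### A solvable limit

We set $m_\rho=1$ and write

$$
m_{f_2}^2=1+\epsilon,\qquad \widetilde M^2=1+D\epsilon,\qquad D>1. \tag{1.3}
$$

As $\epsilon\to0$, the splittings are resolved by null constraints of order $1/\epsilon$, and these reduce to a one-dimensional moment problem. We find that the optimal coupling tends to

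$$
w_2=\frac{5(13\ln2-9)}{1-\ln2}=0.1778\ldots
$$

for $D<\Delta_3=1.99923\ldots$, and is strictly smaller for $D>\Delta_3$. We call the end of this plateau the kink. It lies just inside the wall $D=2$ set by (1.2), where the limiting bound jumps to zero.

The paper is organized as follows. Section 2 defines the problem and states the results. Section 3 proves the upper bounds and determines the spectrum. Section 4 constructs the extremal solutions and discusses daughters. We conclude in section 5. Two appendices establish the required properties of Legendre functions.

## 2 Setup

### 2.1 Null constraints

We use the conventions of [1,2] for the flavor-ordered amplitude $M(s,u)=M(u,s)$ of massless pions in four dimensions. An exchanged state $X$ is given the *weight* $g^2_{\pi\pi X}/(g_{1,0}m_X^2)$, which is its share of the sum rule for $g_{1,0}$. Scalars do not enter the null constraints, so we discard them. A spectrum is then a positive measure $\mu$ on pairs $(J,m^2)$ with $J\ge1$, of total mass at most one.

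Let $x=1/m^2$, and define

$$
P_J(1+2u)=\sum_q v_{J,q}u^q,\qquad v_{J,q}=\frac{(J+q)!}{(J-q)!\,q!^2},
$$

with $v_{J,q}=0$ for $q>J$. The null constraints follow from the once-subtracted dispersion relations for $M(s,u)$ and $M(s,-s-u)$ at fixed $u$ [2]. Those of order $n$ have the form

$$
\int d\mu\,x^{n-1}N(J)=0,\qquad N(J)=\sum_{q<n}\big(a_q+(-1)^Ja'_q\big)v_{J,q},\qquad N(0)=0, \tag{2.1}
$$

with absolutely convergent integrals.

Our constructions satisfy all of these constraints. The upper bounds use only the family $\mathcal X$,

$$
b_{p,q}=b_{q,p}\quad(p,q\ge1),\qquad b_{p,q}\equiv\int d\mu\,v_{J,q}\,x^{p+q-1}, \tag{2.2}
$$

and the order-two constraint $\mathcal Y_{2,1}$, for which $N=J(J+1)-2+2(-1)^J$. Since $x\le1$, the latter gives $b_{1,1}\le4$. Hence

$$
b_{p,q}\le b_{1,q}=b_{q,1}\le b_{1,1}\le4. \tag{2.3}
$$

### 2.2 The optimization problem

We call $\mu$ *admissible* for $(\epsilon,D,n)$ if it obeys the null constraints of order at most $n$ and is supported on

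$$
\{(1,1)\}\cup\{(2,1+\epsilon)\}\cup\{m^2\ge1+D\epsilon\}.
$$

We allow $n=\infty$. Let $G_n(\epsilon,D)$ be the supremum of the $f_2$ weight over admissible measures. The coupling $\tilde g_{f_2}^2$ maximized in [1] is $1+\epsilon$ times this weight. As in [1], meromorphy is not imposed.

By a *scaling sequence* we mean a sequence of admissible measures with $\epsilon_i\to0$, $n_i\epsilon_i\to\infty$ and $D_i\to D>1$. Write $m^2=1+\epsilon_i\xi$. After passing to a subsequence, the spin-$J$ part converges vaguely to a measure $\pi_J$ on $\xi\in[0,\infty)$ for each $J$. We always pass to such a subsequence.

We will use Heine's expansion

$$
\frac1{\beta-u}=2\sum_{J\ge0}(2J+1)\,Q_J(1+2\beta)\,P_J(1+2u), \tag{2.4}
$$

and the notation

$$
Z(z)=\sum_{J\ge1}(2J+1)Q_J(z)=\frac1{z-1}-Q_0(z),\qquad W_J=\frac{(2J+1)Q_J}{Z},\qquad \chi_J(z)=\frac{Q_J(z)}{Q_J(3)}. \tag{2.5}
$$

Thus $W_J(3)=w_J$, and $W_J$ extends continuously to $z=\infty$ with $W_J(\infty)=\delta_{J,1}$. For $J\ge3$ we also set

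$$
c_J=\frac{J(J+1)-2-4\Delta_J}{10-4\Delta_3},\qquad V_J=c_J\Delta_3(\Delta_3-1)-\Delta_J(\Delta_J-1). \tag{2.6}
$$

These constants are elementary. One has $8r_J=J\,[Q_{J-1}(3)/Q_J(3)-3]$ and, with $L=\ln2$,

$$
Q_0(3)=\frac L2,\quad Q_1(3)=\frac{3L-2}2,\quad Q_2(3)=\frac{13L-9}2,\quad Q_3(3)=\frac{189L-131}6 .
$$

### 2.3 Results

**Theorem 1 (the bound).** *Fix $D$, and let $\epsilon\to0$ with $n\epsilon\to\infty$.*

1. *If $1<D<\Delta_3$, then $G_n\to w_2$.*
2. *If $\Delta_3<D<2$, then $0.97\,w_2\le\liminf G_n\le\limsup G_n<w_2$.*
3. *If $D>2$, then $G_n\to0$.*

For meromorphic amplitudes, part 3 is already implied by (1.2).

**Theorem 2 (the spectrum).** *Consider a scaling sequence whose $f_2$ weight tends to $w_2$.*

1. *Each $\pi_J$ has total mass $w_J$. For $J\ge2$, the mean of $\xi$ under $\pi_J/w_J$ is at most $\Delta_J$.*
2. *Suppose $D=\Delta_3$. Then $\pi_1,\pi_2,\pi_3$ are point masses at $0,1,\Delta_3$. For $J\ge4$, the mean is exactly $\Delta_J$ and the variance is at most $V_J$.*

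*Moreover, there is such a sequence with $n_i=\infty$ and $D=\Delta_3$ for which every $\pi_J$ is a point mass at $\Delta_J$.*

Thus (1.1) is the unique limiting maximizer whose lightest state at each spin is as heavy as possible.

## 3 Null constraints of large order

### 3.1 The limiting crossing equation

We take $p\to\infty$ in (2.2), as in [9], but hold $p\epsilon$ fixed. We then sum over $q$, using the same resummation as [10].

**Lemma 1.** *For every scaling sequence and every $\tau>0$, there is a positive measure $\nu_\tau$ on $[3,\infty]$, of mass at most one, such that*

$$
\Pi_J(\tau)\equiv\int e^{-\tau\xi}\,d\pi_J(\xi)=\int W_J(z)\,d\nu_\tau(z)\qquad\text{for all }J\ge1. \tag{3.1}
$$

*Proof.* Fix $q\ge1$ and put $p=\lfloor\tau/\epsilon_i\rfloor$. Eventually $p+q\le n_i$. We have

$$
\frac{v_{J,q+1}}{v_{J,q}}=\frac{(J-q)(J+q+1)}{(q+1)^2}. \tag{3.2}
$$

Since $b_{p-1,q+1}\le4$, the spins above $J_0$ contribute $O(J_0^{-2})$ to $b_{p,q}$, uniformly in $i$. Also $(1+\epsilon_i\xi)^{1-p-q}\to e^{-\tau\xi}$ uniformly on $\xi\ge0$. Therefore

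$$
b_{p,q}\to\sum_Jv_{J,q}\Pi_J(\tau).
$$

On the other side of (2.2), $b_{q,p}$ is the moment of $x^{q-1}$ in the positive measure $v_{J,p}x^pd\mu$. This measure does not depend on $q$, and its mass is $b_{1,p}\le4$. Along a subsequence, its marginal in $x$ converges weakly to a measure $\nu$ on $[0,1]$. Hence

$$
\sum_Jv_{J,q}\Pi_J(\tau)=\int x^{q-1}d\nu(x)\qquad(q\ge1).
$$

Multiply by $u^q$, with $0\le u<1$, and sum. All terms are nonnegative, so

$$
\sum_J\Pi_J(\tau)\big[P_J(1+2u)-1\big]=\int\frac{u\,d\nu(x)}{1-xu}.
$$

The Legendre series converges for $0\le u<1$, and hence throughout the ellipse $|u|+|u+1|<3$. The identity extends there by analyticity, and we may project onto $P_J(1+2u)$ on $[-1,0]$.

By (2.4), the coefficient of $u/(1-xu)$ for $J\ge1$ is $2x^{-2}Z(z)W_J(z)$, where $z=1+2/x$. The factor $2x^{-2}Z$ is positive and continuous on $[0,1]$, with value $1/2$ at $x=0$. Absorbing it into $\nu$ gives (3.1). Finally $\sum_JW_J=1$, so the mass of $\nu_\tau$ is $\sum_J\Pi_J(\tau)\le1$. ∎

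The measure $\nu_\tau$ is the same for all spins. Inequalities among Legendre functions therefore become inequalities on the spectrum. We need the following ones, proved in appendix A.

**Lemma 2.**

1. *For $K>J$, the ratio $Q_K/Q_J$ has negative derivative on $(1,\infty)$. In particular $\Delta_J$ is strictly increasing.*
2. *$W_2(z)<w_2$ for $3<z\le\infty$.*
3. *For $J\ge3$, let $\Psi_J=\chi_J-\Delta_J\chi_2+(\Delta_J-1)\chi_1$. Then $0\le\Psi_J\le c_J\Psi_3$ on $[3,\infty)$.*

### 3.2 The plateau and the wall

Let $\gamma=\pi_2(\{1\})$ be the limiting $f_2$ weight. Lemmas 1 and 2 give

$$
\gamma e^{-\tau}\le\Pi_2(\tau)=\int W_2\,d\nu_\tau\le w_2. \tag{3.3}
$$

Letting $\tau\to0$, we obtain $\gamma\le w_2$. So $\limsup G_n\le w_2$ for every $D$.

Since $Q_J$ falls like $z^{-J-1}$, there is a constant $C$ with $W_2^2\le CW_1W_3$ on $[3,\infty]$. The measure $\pi_3$ is supported on $\xi\ge D$. By Cauchy–Schwarz,

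$$
\gamma^2e^{-2\tau}\le\Pi_2^2\le C\,\Pi_1\Pi_3\le Ce^{-D\tau}.
$$

For $D>2$, the limit $\tau\to\infty$ forces $\gamma=0$. This proves part 3 of Theorem 1.

### 3.3 The spectrum at the kink

Suppose now that $\gamma=w_2$. The function $W_2$ attains its maximum only at $z=3$. So (3.3) forces $\nu_\tau$ to converge to a unit mass at $z=3$ as $\tau\to0$. By (3.1), every $\pi_J$ has mass $w_J$. In particular the $f_2$ exhausts $\pi_2$.

Write $\langle\cdot\rangle_J$ for averages under $\pi_J/w_J$, and put $h_J(\tau)=\langle e^{-\tau\xi}\rangle_J$. Then $h_2=e^{-\tau}$. Since $W_J(z)/w_J=\chi_J(z)Z(3)/Z(z)$, part 3 of Lemma 2 yields

$$
0\le H_J(\tau)\le c_JH_3(\tau),\qquad H_J\equiv h_J-\Delta_Je^{-\tau}+(\Delta_J-1)h_1 . \tag{3.4}
$$

The first inequality can be written as

$$
(1-h_J)+(\Delta_J-1)(1-h_1)\le\Delta_J(1-e^{-\tau}).
$$

Divide by $\tau$ and let $\tau\to0$. Monotone convergence gives

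$$
\langle\xi\rangle_J+(\Delta_J-1)\langle\xi\rangle_1\le\Delta_J\qquad(J\ge3). \tag{3.5}
$$

This proves part 1 of Theorem 2. Because $\langle\xi\rangle_3\ge D$, it also shows that $\gamma=w_2$ is impossible for $D>\Delta_3$. That is the strict inequality in part 2 of Theorem 1.

At $D=\Delta_3$, the case $J=3$ of (3.5) must be saturated. So $\pi_1$ is concentrated at $0$ and $\pi_3$ at $\Delta_3$, and

$$
H_3=e^{-\Delta_3\tau}-\Delta_3e^{-\tau}+\Delta_3-1=\tfrac12\Delta_3(\Delta_3-1)\tau^2+O(\tau^3).
$$

The second inequality in (3.4) now makes every $H_J$ of order $\tau^2$. This is how three spins determine all the others. Since $h_1=1$,

$$
h_J=1-\Delta_J\tau+\tfrac12\Delta_J\tau^2+H_J+O(\tau^3).
$$

Monotone convergence gives $\langle\xi\rangle_J=\Delta_J$ and $\langle\xi^2\rangle_J\le\Delta_J+c_J\Delta_3(\Delta_3-1)$. The variance is thus at most $V_J$, which proves part 2 of Theorem 2.

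## 4 The extremal solution

### 4.1 From a tower to a trajectory

It remains to produce spectra that satisfy every null constraint at nonzero $\epsilon$. We do this by splitting the degenerate spins of the tower amplitude $1/[(1-s)(1-u)]$.

**Proposition 3.** *Let $g_J>0$ and $d_1>d_2>\dots>0$, with $d_J$ decaying exponentially. Suppose there are positive measures $\sigma_k$ on $[1,\infty)$ such that*

$$
g_Jd_J^{\,k}=2(2J+1)\int Q_J(1+2\beta)\,d\sigma_k(\beta)\qquad(J\ge1,\ k\ge0). \tag{4.1}
$$

*Assume that:*

- *$\int d\sigma_k/\beta\le C^{k+1}$ for some $C$;*
- *$\sigma_0$ is a unit mass at $\beta=1$ plus a positive measure $\sigma_c$ of finite mass $|\sigma_c|$;*
- *the $\sigma_k$ with $k\ge1$ are supported on $\beta\ge\beta_1$, for some $\beta_1>1$.*

*Put $\xi_J=(d_1-d_J)/(d_1-d_2)$. For every small $\epsilon$ there is an admissible measure for $(\epsilon,\xi_3,\infty)$, and its $f_2$ weight has lower limit at least $w_2/(1+2|\sigma_c|)$ as $\epsilon\to0$. If $\sigma_c=0$, its spin-$J$ weight at $m^2=1+\epsilon\xi_J$ tends to $w_J$ for every $J$.*

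*Proof.* We work with unnormalized weights and squared masses $\alpha_J=1-\kappa d_J$, where $\kappa>0$ is small. We rescale at the end.

**Step 1: solving the null constraints.** A pole $R(u)/(\alpha-s)$ with $R=\sum_JR_JP_J(1+2u/\alpha)$ carries weights $R_J/\alpha^2$. Its contribution to (2.1) is

$$
\mathcal N[R;\alpha]=\sum_{q<n}\frac{\alpha^{q-n-1}}{q!}\Big[a_qR^{(q)}(0)+(-1)^qa'_qR^{(q)}(-\alpha)\Big], \tag{4.2}
$$

which vanishes for constant $R$. The rational amplitude $1/[(\beta-s)(\alpha-u)]+(s\leftrightarrow u)$ decays in both Regge limits. It therefore obeys every null constraint:

$$
\mathcal N\big[(\beta-u)^{-1};\alpha\big]+\mathcal N\big[(\alpha-u)^{-1};\beta\big]=0. \tag{4.3}
$$

Fix $\lambda$ with $1<\lambda<\min(\beta_1,5/4)$, and let $(j,\Lambda)$ be either $(0,1)$ or $(1,\lambda)$. By (2.4) and (4.1),

$$
\int\frac{d\sigma_{k+j}(\beta)}{\beta-\Lambda u}=\text{const}+\sum_{J\ge1}g_Jd_J^{\,k+j}P_J(1+2\Lambda u)
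$$

inside the ellipse $|\Lambda u|+|\Lambda u+1|<3$.

In (4.3), replace $\beta$ by $\beta/\Lambda$ and integrate against $\sigma_{k+j}/\Lambda$. Apply $(-\kappa\partial_\alpha)^k/k!$ at $\alpha=1$ and sum over $k$. In the first term, Taylor's theorem moves spin $J$ to $\alpha_J$. We obtain

$$
\sum_{J\ge1}g_Jd_J^{\,j}\,\mathcal N\big[P_J(1+2\Lambda u);\alpha_J\big]
+\frac1\Lambda\sum_{k\ge0}\kappa^k\!\int\! d\sigma_{k+j}(\beta)\,\mathcal N\Big[(1-u)^{-k-1};\frac\beta\Lambda\Big]=0. \tag{4.4}
$$

All sums converge absolutely. On the complex disc $|\alpha-1|\le1/4$, the points $u=0$ and $u=-\alpha$ stay in a compact subset of the ellipse. Cauchy's estimates then control the double series in $J$ and $k$ for $\kappa d_1<1/8$. In the second term, (4.2) bounds the integrand by a constant times $(k+1)^n\beta^{-2}$. That sum converges for $\kappa C<1$, whatever the order $n$.

Equation (4.4) exhibits two solutions of all the null constraints. The states in its second term have $m^2\ge1$. Their weights are positive, as one sees by differentiating (2.4) and using $(-1)^kQ_J^{(k)}>0$.

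For $j=0$, the unit mass in $\sigma_0$ contributes the tower at $m^2=1$. This is a solution by itself, by (4.3), and we delete it. We then add $\eta>0$ times the solution with $j=1$. The residue at $\alpha_J$ becomes

$$
F_J(u)=g_J\big[P_J(1+2u)+\eta\,d_JP_J(1+2\lambda u)\big].
$$

**Step 2: isolating the $\rho$ and the $f_2$.** Up to a scalar, $F_1$ is a positive spin-one residue. At the second level we use

$$
P_2(1+2\Lambda u)=\Lambda^2\alpha^2P_2\Big(1+\frac{2u}\alpha\Big)+3\Lambda\alpha(1-\Lambda\alpha)P_1\Big(1+\frac{2u}\alpha\Big)+\text{const}.
$$

The spin-one part of $F_2$ cancels for $\eta=\kappa/[\lambda(\lambda\alpha_2-1)]$. For small $\kappa$ this is positive and $O(\kappa)$.

**Step 3: positivity at the higher levels.** For $J\ge3$, define

$$
E_J(z)=F_J\big(\alpha_J(z-1)/2\big)-g_JP_J(z).
$$

Let $\mathcal E$ be the solid ellipse with foci $\pm1$ and semi-major axis $3$. On any ellipse with these foci, $|P_J|$ and $|P_J'|$ are largest at the right vertex. Since $\mathcal E$ is convex and $|z-1|\le4$ there,

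$$
\sup_{\mathcal E}|E_J|\le e_J\equiv g_Jd_J\big[4\kappa P_J'(3)+\eta P_J(4\lambda-1)\big].
$$

By (4.1), $g_J=O(JQ_J(3))$, so $g_JP_J'(3)$ grows at most polynomially. As $d_J$ decays exponentially, we can fix $\lambda$ close enough to $1$ that $\sum_Je_J=O(\kappa)$.

The spin-$\ell$ coefficient of $E_J$ is $\frac{2\ell+1}{2\pi i}\oint_{\partial\mathcal E}E_JQ_\ell\,dz$. The function $Q_\ell$ is a series in $(z+\sqrt{z^2-1})^{-1}$ with positive coefficients, so $|Q_\ell|\le Q_\ell(3)$ on the contour. The contour has length less than $6\pi$. The coefficient is therefore at most $3e_J(2\ell+1)Q_\ell(3)$ in modulus.

For each $J\ge3$, add the tower $2e_J/[(\alpha_J-s)(\alpha_J-u)]$. It satisfies the null constraints, and its spin-$\ell$ coefficient is at least $4e_J(2\ell+1)Q_\ell(3)$. All weights with spin at least one are now nonnegative.

**Step 4: normalization.** Discard the scalars. Every state other than the $\rho$ and $f_2$ has $m^2\ge\alpha_3$. Divide all squared masses by $\alpha_1$, and put $\epsilon=\kappa(d_1-d_2)/\alpha_1$. Then $\alpha_J/\alpha_1=1+\epsilon\xi_J$.

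As $\kappa\to0$, the spin-$J$ weight at level $J$ tends to $g_J\ge2(2J+1)Q_J(3)$. The total weight tends to

$$
\sum_Jg_J+\int\frac{\beta-\ln(1+\beta)}{\beta^3}\,d\sigma_c(\beta)\le(1-\ln2)\,(1+2|\sigma_c|).
$$

Here we used $\sum_Jg_J=2\int Z(1+2\beta)\,d\sigma_0$, and the fact that both integrands decrease with $\beta$. These inequalities are equalities if $\sigma_c=0$. Dividing by the total weight finishes the proof. ∎

### 4.2 Saturating the bound

Appendix B supplies two families of data for Proposition 3. Let $\cosh\theta_0=3$, and let $h>0$.

**The kink.** Take

$$
g_J=2(2J+1)Q_J(3),\qquad d_J=\chi_J(3+h).
$$

The $d_J$ decrease by Lemma 2, and they decay exponentially. Iterating the product formula (B.1) gives (4.1), with $\sigma_c=0$ and $\beta_1=1+h/2$. The formula also holds for $J=0$, where it gives $\int Q_0(1+2\beta)\,d\sigma_k\le Q_0(3)$. Since $Q_0(1+2\beta)\ge1/(3\beta)$, the growth condition is met.

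As $h\to0$ we have $d_J=1-hr_J+O(h^2)$, so $\xi_J\to\Delta_J$. Given $D<\Delta_3$, choose $h$ with $\xi_3>D$. Proposition 3 then gives $\liminf G_\infty\ge w_2$. Since $G_n\ge G_\infty$, this completes part 1 of Theorem 1.

Taking $h_i\to0$, and $\epsilon_i\to0$ sufficiently fast, gives a scaling sequence with $D=\Delta_3$ whose limit is exactly (1.1). This proves the last assertion of Theorem 2.

**Between the kink and the wall.** Take

$$
g_J\propto(2J+1)\,B(J+1,\tfrac12)\,e^{-J\theta_0},\qquad d_J=e^{-hJ},
$$

where $B$ is the beta function. Formula (B.3) at $\theta=\theta_0+kh$ gives (4.1), with masses growing at most exponentially in $k$. Normalize $g_J$ so that the atom of $\sigma_0$ has unit mass. Then

$$
|\sigma_c|=(1-e^{-2\theta_0})^{-1/2}-1<0.0151 .
$$

Here $\xi_3=1+e^{-h}$ can be arbitrarily close to $2$. So $\liminf G_n\ge w_2/1.0302>0.97\,w_2$ for every $D<2$. Both theorems are now proved.

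### 4.3 Where are the daughters?

Theorem 2 explains why daughters are hard to see at the kink. By Chebyshev's inequality, at most a fraction $V_J$ of the spin-$J$ weight lies a full level spacing or more from the trajectory. This fraction is zero for $J\le3$, below $0.09\%$ for $J=4$, and below $0.3\%$ for $J=5$.

At nonzero $\epsilon$, heavy states far from the trajectory are nevertheless unavoidable. The next statement holds at every mass ratio, including the physical one.

**Proposition 4.** *An admissible measure with $n=\infty$ and nonzero $f_2$ weight has in its support a sequence of states with $m\to\infty$, $J\to\infty$ and $J=O(m\ln m)$.*

*Proof.* Consider the probability measure $v_{J,q}x^{q+1}d\mu/b_{2,q}$, which is supported on $J\ge q$. The $f_2$ gives $b_{q,2}\ge c\,m_{f_2}^{-2q}$ for some $c>0$. The cutoff and (2.3) give $b_{q,3}\le4\widetilde M^{2-2q}$. Using (2.2) and (3.2),

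$$
\langle x\rangle=\frac{b_{q,3}}{b_{q,2}}\le C\Big(\frac{m_{f_2}}{\widetilde M}\Big)^{2q},\qquad
\big\langle x(J-q)(J+q+1)\big\rangle=(q+1)^2\frac{b_{q+1,2}}{b_{q,2}}\le(q+1)^2 .
$$

By Markov's inequality, some state obeys both bounds with an extra factor of $3$. The first gives $m\to\infty$ and $q=O(\ln m)$ as $q\to\infty$. The second gives $J\le q+\sqrt3\,(q+1)m$. ∎

For meromorphic amplitudes with polynomial residues, [10] shows that the leading trajectory obeys $m_J^2\le CJ^\nu$ with $\nu=\sqrt2\ln(1+\sqrt2)<2$. The states in Proposition 4 have $m^2\gtrsim J^2/\ln^2J$, so in such an amplitude they are daughters. Our construction shows that states off the trajectory can lose all their weight as $\epsilon\to0$. A single trajectory can thus be the limit of exact solutions, without contradicting [12].

## 5 Conclusions

For nearly degenerate $\rho$ and $f_2$, the emergence of a Regge trajectory from spin-two maximization is a theorem. Maximizing the $f_2$ coupling fixes the total coupling at every spin. Raising the cutoff to the end of the plateau then saturates one inequality among the first three spins, and this fixes the mean squared mass of all the others.

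The result has three limitations.

- **The physical ratio is not small.** It corresponds to $\epsilon\approx1.72$. There, [1] finds $D\approx2.18$, with $\rho$ and $f_2$ weights $0.61$ and $0.15$. Our limiting values are $2.00$, $0.78$ and $0.18$. We have not computed the kink at that ratio, or proved that the two kinks are continuously connected.
- **The window $\Delta_3<D<2$ is only bracketed.** Its width is below $8\times10^{-4}$, and we determine the bound there to within $3\%$. We do not claim that the slope jumps at $\Delta_3$.
- **Our solutions are not meromorphic.** They have an accumulation point, a continuum, and spin towers of weight $O(\epsilon)$. They establish the optimum of the problem posed in [1], but they are not candidates for large $N$ QCD. The upper bounds and spectral restrictions apply to meromorphic amplitudes as well.

The natural next step is the first correction in $\epsilon$, which should begin to account for the bending of the trajectory observed in [1].

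## A Inequalities for Legendre functions

We prove Lemma 2, using the equation $\big((z^2-1)Q_J'\big)'=J(J+1)Q_J$.

**Part 1.** Integrating the Wronskian from infinity gives

$$
(z^2-1)\,Q_J^2\,(Q_K/Q_J)'=-\big[K(K+1)-J(J+1)\big]\int_z^\infty Q_JQ_K<0 .
$$

**Part 2.** We have $Z'=-2/[(z-1)^2(z+1)]$ and $Q_2'=-6(z^2-1)^{-1}\int_z^\infty Q_2$. Thus

$$
Q_2'/Z'=3(z-1)\int_z^\infty Q_2 .
$$

The right side is a positive combination of the functions $(z-1)z^{-2-2k}$ with $k\ge0$, so it decreases strictly for $z>2$. The ratio $Q_2/Z$ is its average over $(z,\infty)$ with weight $-Z'$. Hence $Q_2/Z$ also decreases strictly.

**Part 3.** We use a version of Descartes' rule of signs. Let $f=\sum_{i=1}^kA_iQ_{J_i}$, with $J_1<\dots<J_k$ and all $A_i\ne0$. We claim that $f$ has at most $k-1$ zeros on $(1,\infty)$, counted with multiplicity. If it has exactly $k-1$, the $A_i$ alternate in sign.

The case $k=1$ is clear. For $k>1$, put $\omega=(z^2-1)Q_{J_1}^2(f/Q_{J_1})'$. Then $\omega(\infty)=0$ and $\omega'=Q_{J_1}\tilde f$, where

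$$
\tilde f=\sum_{i\ge2}A_i\big[J_i(J_i+1)-J_1(J_1+1)\big]Q_{J_i}.
$$

Suppose $f$ has $N\ge1$ zeros. By Rolle's theorem $\omega$ has at least $N-1$. So does $\tilde f$, because $\omega$ also vanishes at infinity. If $A_1A_2>0$, then $|f/Q_{J_1}|$ approaches $|A_1|$ from above, so it has an extremum beyond the last zero of $f$. In that case $\omega$ and $\tilde f$ have at least $N$ zeros. Both claims follow by induction.

By the definition of $\Delta_J$, the three-term function $\Psi_J$ vanishes to second order at $z=3$. This zero is therefore exactly double, and there are no others. At large $z$ the positive term $(\Delta_J-1)\chi_1$ dominates, so $\Psi_J\ge0$.

The Legendre equation gives $8\Psi_J''(3)=J(J+1)-2-4\Delta_J$. For $J\ge4$, the function $c_J\Psi_3-\Psi_J$ thus has a triple zero at $z=3$. It is a nontrivial combination of $\chi_1,\chi_2,\chi_3,\chi_J$. So all four coefficients are nonzero and alternate, and there is no other zero. The coefficient of $\chi_J$ is $-1$, which makes that of $\chi_1$ positive. Hence $c_J\Psi_3-\Psi_J>0$ for $z>3$. ∎

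## B Two positive integral representations

### B.1 A product formula

For $z_1,z_2\ge3$ there is a positive measure $K_{z_1,z_2}$, independent of $J$ and supported on $z\ge\max(z_1,z_2)$, such that

$$
\chi_J(z_1)\chi_J(z_2)=\int\chi_J(z)\,dK_{z_1,z_2}(z)\qquad(J\ge0). \tag{B.1}
$$

The proof adapts the classical wave-equation method for product formulas, due to Levitan and reviewed in [14], to decaying solutions.

Let $\varphi(\theta)=\sqrt{\sinh\theta/\sinh\theta_0}\;\chi_J(\cosh\theta)$. This function decays exponentially, and it obeys $\varphi(\theta_0)=1$ and

$$
\varphi''=\big[(J+\tfrac12)^2+U\big]\varphi,\qquad U(\theta)=-\frac1{4\sinh^2\theta}.
$$

On $x\ge y\ge\theta_0$, the bounded function $\Phi(x,y)=\varphi(x)\varphi(y)$ satisfies $\Phi_{xx}-\Phi_{yy}=[U(x)-U(y)]\Phi$. The spin has dropped out of this equation.

Integrate first in $x+y$ from infinity, and then in $x-y$ up to the edge $y=\theta_0$. The result is

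$$
\Phi(x,y)=\varphi(x+y-\theta_0)+\frac12\iint_\Omega\big[U(x')-U(y')\big]\Phi(x',y')\,dx'dy', \tag{B.2}
$$

where

$$
\Omega=\{x'+y'\ge x+y,\quad x-y\le x'-y'\le x+y-2\theta_0\}.
$$

On $\Omega$ we have $x'\ge y'\ge\theta_0$. Since $U$ is negative and increasing, $0\le U(x')-U(y')\le|U(y')|$. At fixed $y'$, the range of $x'$ has length at most $2(y'-\theta_0)$. The integral operator in (B.2) is therefore positive, with supremum norm at most

$$
\int_{\theta_0}^\infty(y-\theta_0)\,|U(y)|\,dy=-\tfrac14\ln(1-e^{-2\theta_0})<1 .
$$

Its Neumann series expresses $\Phi(x,y)$ as the integral of $\varphi$ against a positive measure. This measure is independent of $J$ and supported on $\theta\ge x+y-\theta_0$. Absorbing the factors of $\sqrt{\sinh\theta}$ gives (B.1). ∎

### B.2 Exponentials in the spin

For $\theta>0$ there is a positive measure $\rho_\theta$ on $[\cosh\theta,\infty)$ such that

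$$
B(J+1,\tfrac12)\,e^{-(J+1/2)\theta}=\int Q_J(z)\,d\rho_\theta(z)\qquad(J\ge0). \tag{B.3}
$$

It has total mass $e^{\theta/2}$, and an atom of mass $e^{\theta/2}\sqrt{1-e^{-2\theta}}$ at $z_0=\cosh\theta$.

To see this, note that the left side equals $\int_\theta^\infty e^{-(J+1/2)t}(e^{t-\theta}-1)^{-1/2}dt$, while

$$
Q_J(z)=\int_{\operatorname{arccosh}z}^\infty\frac{e^{-(J+1/2)t}\,dt}{\sqrt{2(\cosh t-z)}}.
$$

So it suffices to solve Abel's equation. With $X=\cosh t$, it reads

$$
\int_{[z_0,X)}\frac{d\rho_\theta(z)}{\sqrt{2(X-z)}}=(e^{t-\theta}-1)^{-1/2}=\frac{\psi(X)}{\sqrt{2(X-z_0)}},\qquad \psi(X)=e^{\theta/2}\sqrt{1-e^{-t-\theta}} .
$$

Abel's inversion formula gives

$$
\rho_\theta([z_0,Y])=\frac1\pi\int_0^1\frac{\psi\big(z_0+v(Y-z_0)\big)}{\sqrt{v(1-v)}}\,dv .
$$

Because $\psi$ is increasing, this expression increases with $Y$, from $\psi(z_0)$ to $\psi(\infty)$. These are the stated atom and total mass. ∎
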